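\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Berg}[1]{\underline{\Delta}_{#1}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\lk}{\operatorname{lk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Connectivity of augmented Bergman complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The augmented Bergman complex of a matroid is known to be shellable, vertex decomposable and doubly Cohen--Macaulay. We determine, for every matroid, how many vertices can be deleted before shellability or full dimension is lost. If each ridge lies in at least $k$ facets, then deleting all vertices of any $k-1$ faces leaves a vertex decomposable complex of the same dimension.

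A finer criterion gives each rank its own allowance of deleted flats, and is sharp for projective geometries. The method also shows that every nested set complex of a matroid stays vertex decomposable when any one vertex is deleted.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r\ge 2$ on a finite set $E$. Loops affect none of the complexes below, so we assume that $M$ has none. Two classical shellable complexes are attached to $M$: the complex $\cI(M)$ of \emph{independent sets}, and the \emph{Bergman complex} $\Berg{M}$ of chains of nonempty proper flats. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} joined them into one object.

\medskip\noindent
{\bf Definition.} The \emph{augmented Bergman complex} $\Delta_M$ has a vertex $y_e$ for each $e\in E$ and a vertex $x_F$ for each flat $F\neq E$. Its faces are the sets
\[
y_I\cup x_C:=\{y_e:e\in I\}\cup\{x_F:F\in C\},
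\]
where $I$ is independent and $C$ is a chain of proper flats, all containing $I$.

\medskip
This complex is pure of dimension $r-1$. The faces with $C=\varnothing$ form $\cI(M)$. Those with $I=\varnothing$ form the cone $\Cone(\Berg{M})$ with apex $x_\varnothing$.

Bullock, Kelley, Reiner, Ren, Shemy, Shen, Sun, Tao and Zhang \cite[Thm.~1.1]{BKR} proved that $\Delta_M$ has shellings running from $\Cone(\Berg{M})$ to $\cI(M)$, and others running in the opposite direction. Their theorem has since been strengthened in two ways. Jeffs \cite{Jeffs} showed that $\Delta_M$ is \emph{vertex decomposable}. Athanasiadis and Ferroni \cite{AF} gave a convex ear decomposition, which implies that $\Delta_M$ is \emph{doubly Cohen--Macaulay}: it stays Cohen--Macaulay, of the same dimension, when any vertex is deleted. Coron, Ferroni and Li \cite{CFL} extended both results to all \emph{nested set complexes} of matroids. Backman, Dorpalen-Barry, Nathanson, Partida and Prime \cite{BDNPP} independently proved those complexes shellable.

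These results leave open whether shellability survives the deletion of an arbitrary vertex, and what happens when several vertices are deleted. Write $\Delta-S$ for the subcomplex induced on the vertices outside $S$. Let
\begin{itemize}
\item $p$ be the least number of elements in a \emph{point} (flat of rank $1$) of $M$,
\item $q+1$ be the least number of points on a \emph{line} (flat of rank $2$) of $M$,
\end{itemize}
and put $k(M):=1+\min(p,q)\ge 2$. Our main result is proven in Section~\ref{main-section}.

\begin{theorem}\label{main-theorem}
Let $S$ be the union of fewer than $k(M)$ faces of $\Delta_M$. Then $\Delta_M-S$ is pure of dimension $r-1$ and vertex decomposable, and it has the following shellings.
\begin{itemize}
\item[(i)] If $x_\varnothing\notin S$, there is one that begins with the surviving facets of $\Cone(\Berg{M})$. If moreover every flat $F$ with $x_F\in S$ has rank $r-1$, it can be chosen to end with the surviving facets of $\cI(M)$.
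\item[(ii)] If every point contains an element $e$ with $y_e\notin S$, there is one that begins with the surviving facets of $\cI(M)$ and ends with those of $\Cone(\Berg{M})$.
\end{itemize}
The bound is optimal for every $M$: deleting a suitable set of $k(M)$ vertices leaves a complex that is not pure of dimension $r-1$.
\end{theorem}

The case $S=\varnothing$ gives the shellings of \cite{BKR} and the vertex decomposability of \cite{Jeffs}. The case of a single vertex strengthens the double Cohen--Macaulayness of \cite{AF}. Definitions for the next statement are in Subsection~\ref{vd-subsection}.

\begin{cor}\label{connectivity-corollary}
The Cohen--Macaulay connectivity of $\Delta_M$ over any field is $k(M)$. This is also the least number of facets containing a ridge.
\end{cor}

The model for this corollary is Baclawski's theorem \cite{Baclawski} that $\Berg{M}$ has Cohen--Macaulay connectivity $q+1$.

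A simple matroid has $k(M)=2$ however long its lines are, because of certain small sets containing $x_\varnothing$. Our second result, proven in Section~\ref{budget-section}, removes this bottleneck by counting deleted vertices rank by rank. Fix nonnegative integers $n,m_0,\ldots,m_{r-1}$. Say that $S$ is \emph{within budget} if it contains at most $n$ vertices $y_e$ and, for each $j$, at most $m_j$ vertices $x_F$ with $F$ of rank $j$. Consider the conditions
\begin{align}
n&<p &&\text{if } m_0\ge 1,\label{budget-zero}\\
\frac np+m_1+m_2q+\cdots+m_jq^{j-1}&<q^j+q^{j-1} &&\text{for each } j\ge1 \text{ with } m_j\ge 1.\label{budget}
\end{align}

\begin{theorem}\label{budget-theorem}
\begin{itemize}
\item[(a)] If \eqref{budget-zero} and \eqref{budget} hold, then for every $S$ within budget, $\Delta_M-S$ is pure of dimension $r-1$, is vertex decomposable, and satisfies (i) and (ii) above.
\item[(b)] Let $M$ be a projective geometry over $\mathbb F_q$, or a Boolean matroid if $q=1$, with each point replaced by $p$ parallel elements. If \eqref{budget-zero} or \eqref{budget} fails, then some $S$ within budget has $\tilde H_{r-2}(\Delta_M-S)\neq0$ over every field.
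\end{itemize}
\end{theorem}

For instance, in any matroid one may delete $q$ arbitrary vertices other than $x_\varnothing$. One may also delete $q-1$ arbitrary flats of each of the ranks $1,\ldots,r-1$ at once. Taking the link of $x_\varnothing$ gives the same statements for $\Berg{M}$.

Our third result concerns the nested set complex $\cN$ of an arbitrary building set $\cG$; see Subsection~\ref{nested-subsection}. Assume that $\cG$ has a member of rank at least $2$. Let $c(\cG)\ge2$ be the least $c$ such that some member of $\cG$ is the union of $c$ strictly smaller flats.

\begin{theorem}\label{nested-theorem}
If a set $S$ of vertices of $\cN$ is a union of fewer than $c(\cG)$ chains of flats, then $\cN-S$ is pure, of the same dimension as $\cN$, and vertex decomposable. In particular, this holds whenever $S$ is a single vertex.
\end{theorem}

This strengthens both the vertex decomposability and the double Cohen--Macaulayness in \cite{CFL}. The bound is optimal for Bergman complexes and for the complex of trees, but not for all building sets; Section~\ref{nested-section} says what remains open. Section~\ref{closure-section} treats closure operators that need not come from matroids.

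\begin{example}
Let $M$ be a three-point line with each point doubled, so that $p=q=2$ and $k(M)=3$. Here $\Delta_M$ is a graph on ten vertices. The $y_e$ span the graph $K_{2,2,2}$, and each of the three vertices indexed by a point is joined to $x_\varnothing$ and to two of the $y_e$. By Theorem~\ref{main-theorem}, the graph stays connected when the endpoints of any two edges are deleted. Deleting the three neighbors of $x_\varnothing$ disconnects it.
\end{example}

\begin{example}
The Fano plane has $p=1$ and $q=2$. Theorem~\ref{budget-theorem} says that every deletion within budget is shellable of dimension $2$ exactly when
\[
m_0\ge1\Rightarrow n=0,\qquad m_1\ge1\Rightarrow n+m_1\le2,\qquad m_2\ge1\Rightarrow n+m_1+2m_2\le5 .
\]
\end{example}

\section{Background}

\subsection{Matroids}
We follow Oxley \cite{Oxley}. The rank and closure of a set $A$ are $r(A)$ and $\overline A$. We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A+e$ and $A-e$. A flat $G$ \emph{covers} a flat $F$ if $F\subset G$ and $r(G)=r(F)+1$. When $E$ is linearly ordered, $A_{\le e}$ and $A_{<e}$ are the corresponding initial segments of $A$.

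\subsection{Vertex decomposability and connectivity}\label{vd-subsection}
A \emph{ridge} of a pure complex is a face with one vertex fewer than the facets.

\begin{definition}[\cite{PB,BW}]
A vertex $v$ of $\Delta$ is a \emph{shedding vertex} if no facet of its link $\lk_\Delta v$ is a facet of $\Delta-v$. The complex $\Delta$ is \emph{vertex decomposable} if it is a simplex (possibly $\{\varnothing\}$), or if it has a shedding vertex $v$ for which $\lk_\Delta v$ and $\Delta-v$ are vertex decomposable.
\end{definition}

In a pure complex, $v$ is a shedding vertex exactly when $\Delta-v$ is pure of the same dimension. We use three standard facts; see \cite{PB}, \cite[\S11]{BW} and \cite[\S3]{Woodroofe}.
\begin{itemize}
\item[{\sf V1.}] If $v$ is a shedding vertex, then a shelling of $\Delta-v$, followed by the facets containing $v$ in the order of a shelling of $\lk_\Delta v$, is a shelling of $\Delta$. Hence vertex decomposable complexes are shellable.
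\item[{\sf V2.}] Links, joins and cones of vertex decomposable complexes are vertex decomposable.
\item[{\sf V3.}] The independent set complex of a matroid is vertex decomposable.
\end{itemize}
Pure shellable complexes are Cohen--Macaulay over every field. Cohen--Macaulay complexes are pure, with no reduced homology below the top dimension. The \emph{Cohen--Macaulay connectivity} of $\Delta$ is the least size of a set $S$ for which $\Delta-S$ is not Cohen--Macaulay of dimension $\dim\Delta$.

\subsection{Nested set complexes}\label{nested-subsection}
Let $\cG$ be a set of nonempty flats. The maximal members of $\cG$ contained in a flat $F$ are the \emph{factors} of $F$. One calls $\cG$ a \emph{building set} if, for every flat $F$, the factors partition $F$ and $M|_F$ is the direct sum of its restrictions to them. Each member of $\cG$ inside $F$ then lies in exactly one factor.

Let $\max\cG$ be the set of factors of $E$. The \emph{nested set complex} $\cN$ consists of the sets $\sigma\subseteq\cG\setminus\max\cG$ such that no antichain in $\sigma$ with at least two members spans a member of $\cG$. Put $\hat\sigma:=\sigma\cup\max\cG$. By Feichtner and Kozlov \cite[Prop.~2.8]{FK}, every antichain in $\hat\sigma$ is the set of factors of the flat that it spans. Consequently:
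\begin{itemize}
\item[{\sf N.}] Any two members of $\hat\sigma$ are comparable or disjoint. The union of any subfamily of $\hat\sigma$ is a flat, whose factors are the maximal members of the subfamily.
\end{itemize}

For $P\in\hat\sigma$, let $D_\sigma(P)$ be the union of the members of $\sigma$ properly contained in $P$. By {\sf N} it is a flat other than $P$. Call $r(P)-r(D_\sigma(P))\ge1$ the \emph{gap} of $\sigma$ at $P$.

\begin{lemma}\label{extension-lemma}
Suppose that $\sigma$ has gap at least $2$ at $P$, and write $D=D_\sigma(P)$. Let $u\in P\setminus D$, and let $X$ be the factor of $A=\overline{D+u}$ containing $u$. Then $X\notin\hat\sigma$, and $\sigma\cup\{X\}$ is a face of $\cN$.
\end{lemma}

\begin{proof}
We have $X\subseteq A\subsetneq P$ and $X\not\subseteq D$, so $X\notin\hat\sigma$. Suppose that an antichain $T\subseteq\sigma\cup\{X\}$ with $X\in T$ and $\#T\ge2$ spans some $Z\in\cG$. No member of $T$ contains $P$, so each member other than $X$ lies in $D$ or is disjoint from $P$.

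If they all lie in $D$, then $X\subsetneq Z\subseteq A$, although $X$ is a factor of $A$. Otherwise, $P$ and the members of $T$ disjoint from $P$ are the factors of a flat containing $Z$. Then $Z$ meets two of these factors, which is impossible.
\end{proof}

Rank is additive over factors, so the gaps of $\sigma$ sum to $r(E)$. With Lemma~\ref{extension-lemma}, this shows that $\cN$ is pure, and that its facets are the faces whose gaps all equal $1$.

\begin{example}\label{coextension-example}
We recall how $\Delta_M$ arises in this way; see \cite{EHL,CFL}. The \emph{free coextension} of $M$ is a matroid on $E+*$. Its flats are the independent sets $I$ of $M$, of rank $\#I$, and the sets $F+*$ for flats $F$ of $M$, of rank $r(F)+1$. The singletons $\{e\}$ with $e\in E$, together with the flats $F+*$, form a building set. An antichain with at least two members spans a member of this building set unless it consists of singletons with independent union in $M$. So its nested set complex is $\Delta_M$, via $\{e\}\leftrightarrow y_e$ and $F+*\leftrightarrow x_F$.
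\end{example}

\section{Greedy subcomplexes}

Fix a building set and a linear order on the ground set. When $\sigma\in\cN$ has gap at least $2$ at $P$, let $\gamma(\sigma,P)$ be the vertex $X$ that Lemma~\ref{extension-lemma} produces from $u=\min(P\setminus D_\sigma(P))$.

\begin{definition}
A subcomplex $K\subseteq\cN$ is \emph{greedy} if it contains $\sigma\cup\{\gamma(\sigma,P)\}$ whenever $\sigma\in K$ has gap at least $2$ at $P$.
\end{definition}

The rule $\gamma$ comes from Bj\"orner's labeling of a geometric lattice by least atoms \cite{Bjorner}, which is also used for nested sets in \cite{CFL,BDNPP}. The case $K=\cN$ of the next theorem is due to Coron, Ferroni and Li \cite{CFL}.

\begin{theorem}\label{greedy-theorem}
Every greedy subcomplex $K$ with $\varnothing\in K$ is pure, of the same dimension as $\cN$, and vertex decomposable.
\end{theorem}

\begin{proof}
Say that $K$ is \emph{greedy above} a face $\rho\in K$ if the defining condition holds for all $\sigma\in K$ containing $\rho$. Then every facet of $K$ containing $\rho$ is a facet of $\cN$. So it suffices to show that $L=\lk_K\rho$ is vertex decomposable whenever $K$ is greedy above $\rho$. We induct on the number of faces of $L$.

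If $\rho$ is a facet, then $L=\{\varnothing\}$. Otherwise choose $Q\in\hat\rho$ at which $\rho$ has gap at least $2$, and put $J=D_\rho(Q)$. Let $\cV$ be the set of vertices $Z$ of $L$ with $Z\subsetneq Q$ and $Z\not\subseteq J$. It contains $\gamma(\rho,Q)$. Note that
\begin{equation}\label{in-V}
\text{if }\rho\subseteq\sigma\in K,\text{ then each member of $\sigma$ properly inside $Q$ lies in $J$ or belongs to }\cV.
\end{equation}
For $Z\in\cV$, let $t(Z)$ be the least element $e$ with $Z\subseteq\overline{J\cup Z_{\le e}}$. Now let $e$ be the largest value of $t$ on $\cV$, and choose $X\in\cV$ inclusion-minimal with $t(X)=e$.

\medskip\noindent
{\sf Case 1:} $X\neq\gamma(\sigma,P)$ for all $\sigma\in K$ containing $\rho$ and all $P$.

Then $K-X$ is greedy above $\rho$, and $K$ is greedy above $\rho\cup\{X\}$. By induction, $L-X$ and $\lk_LX$ are vertex decomposable. Since $L-X$ is pure of the same dimension as $L$, the vertex $X$ is a shedding vertex, and we are done.

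\medskip\noindent
{\sf Case 2:} $X=\gamma(\sigma,P)$ for some $\sigma\in K$ containing $\rho$ and some $P\in\hat\sigma$.

We show that $L$ is a cone with apex $X$. Induction applied to $\rho\cup\{X\}$, together with {\sf V2}, then finishes the proof. Write
\[
D=D_\sigma(P),\qquad u=\min(P\setminus D),\qquad A=\overline{D+u}\subsetneq P .
\]
Both $P$ and $Q$ contain $X$, so they are comparable. If $Q\subsetneq P$, then $u\in X\subseteq Q\subseteq D$, which is false. Hence $P\subseteq Q$.

Since $M|_X$ is a direct summand of $M|_A$, the set $(D\cap X)+u$ spans $X$. Each member of $\sigma$ inside $D$ lies in a single factor of $A$, so $D\cap X$ is a union of members $Z\subsetneq X$ of $\sigma$. By \eqref{in-V} and the choice of $X$, each such $Z$ lies in $J$ or has $t(Z)<e$. Thus $D\cap X\subseteq\overline{J\cup X_{<e}}$. If $u<e$, it would follow that $t(X)<e$. So $u\ge e$, and the definition of $u$ gives
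\begin{equation}\label{early-part}
P_{\le e}\subseteq D+u\subseteq A .
\end{equation}

Suppose that $P\neq Q$. Then $P\in\cV$ by \eqref{in-V}, so $P\subseteq\overline{J\cup P_{\le e}}$. Each factor of $J$ is a member of $\rho$ not containing $P$, so it lies in $D$ or is disjoint from $P$. Let $J'$ be the union of the factors of the second kind. By {\sf N}, the set $J'\cup P$ is a flat and $M|_{J'\cup P}=M|_{J'}\oplus M|_P$. So $J'\cup A$ is a flat. It contains $J\cup P_{\le e}$ by \eqref{early-part}, but it does not contain $P$. This is a contradiction.

Hence $P=Q$ and $J\subseteq D$. By \eqref{early-part}, every member of $\cV$ lies in $\overline{J\cup Q_{\le e}}\subseteq A$. Let $\phi$ be any facet of $K$ containing $\rho$. By \eqref{in-V} we have $D_\phi(Q)\subseteq A\subsetneq Q$. The gap of $\phi$ at $Q$ is $1$, so $D_\phi(Q)=A$. By {\sf N}, the factors of $A$ belong to $\phi$. In particular $X\in\phi$.
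\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}\label{main-section}

We first give a criterion on $S$ that involves no counting, and then verify it for unions of faces. Throughout this section and the next, write
\[
S=\{y_e:e\in Y\}\cup\{x_X:X\in\cS\},\qquad W=E\setminus Y .
\]

\subsection{Sparse sets}

\begin{definition}
Call $S$ \emph{sparse} if, whenever a flat $G$ covers a flat $X\in\cS$, some element of $G\cap W$ lies in no member of $\cS$ of rank at most $r(X)$.
\end{definition}

\begin{prop}\label{sparse-prop}
If $S$ is sparse, then $\Delta_M-S$ is pure of dimension $r-1$, is vertex decomposable, and satisfies (i) and (ii) of Theorem~\ref{main-theorem}.
\end{prop}

The proof puts the elements of unwanted flats late in the order. This is an old device for geometric lattices; compare Wachs and Walker \cite{WW}.

\begin{proof}
Let $h(e)$ be the least rank of a member of $\cS$ containing $e$, or $\infty$ if there is none. Order $E$ by listing $W$ first, with $h$ weakly decreasing, and then $Y$. A flat properly containing $X\in\cS$ contains a cover of $X$, and hence an element $w\in W$ with $h(w)>r(X)$. Therefore
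\begin{equation}\label{min-outside}
\min G\in W\setminus X\qquad\text{for all }X\in\cS\text{ and all flats }G\supsetneq X .
\end{equation}

\medskip\noindent
{\sf Vertex decomposability.}
Let $W'$ be an initial segment of $W$, where we require $W'=W$ if $\varnothing\in\cS$. Let $K(W')$ be obtained from $\Delta_M-S$ by also deleting the $y_e$ with $e\notin W'$. Order $E+*$ by inserting $*$ directly after $W'$. We claim that $K(W')$ is greedy, in the setting of Example~\ref{coextension-example}.

Take a face $\sigma=y_I\cup x_C$ of $K(W')$ with gap at least $2$ at $P$. Then $P=G+*$ with $G\in C\cup\{E\}$. Since $K(W')$ is an induced subcomplex, we need only check that $\gamma(\sigma,P)$ has not been deleted.

Suppose first that $G$ has a predecessor $F$ in the chain $C\cup\{E\}$. Then $\gamma(\sigma,P)=x_X$, where $X=\overline{F+u}\subsetneq G$ and $u=\min(G\setminus F)$. If $X\in\cS$, then \eqref{min-outside} gives $\min G\notin X\supset F$. Hence $u=\min G\notin X$, which is absurd.

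Suppose instead that $G$ is the least member of $C\cup\{E\}$. Then $D_\sigma(P)=I$ and $\overline I\subsetneq G$. The element $u=\min((G\setminus I)+*)$ lies in $W'+*$. If $u\in G\setminus\overline I$, then $\gamma(\sigma,P)=y_u$, which survives. Otherwise $u\in X+*$ and $\gamma(\sigma,P)=x_X$, where $X=\overline I$. Assume that $X\in\cS$, and let $g=\min G$. By \eqref{min-outside}, $g\in W\setminus X$, so $u<g$ and thus $u=*$. Then $G$ misses $W'$, so $I=\varnothing$ and $X=\varnothing$. But in that case $W'=W$, contradicting $g\in W$.

This proves the claim. By Theorem~\ref{greedy-theorem}, each $K(W')$ is pure of dimension $r-1$ and vertex decomposable. This includes $K(W)=\Delta_M-S$.

\medskip\noindent
{\sf Proof of (i).}
Let $\varnothing\notin\cS$. As $W'$ grows one element at a time, $K(W')$ passes from $\Cone(\Berg{M})-S$ to $\Delta_M-S$. All these complexes are pure of the same dimension, so each new vertex is a shedding vertex. Its link is vertex decomposable by {\sf V2}. Now {\sf V1} gives the first assertion.

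Suppose moreover that all members of $\cS$ have rank $r-1$. We adapt the flag-to-basis order of \cite{BKR}. Group the facets $y_I\cup x_C$ with $C\neq\varnothing$ according to $I$, and list the groups with $\#I$ weakly increasing. The first group consists of the surviving facets of $\Cone(\Berg{M})$. Order each group by a shelling of the link of $y_I\cup\{x_{\overline I}\}$ in $\Delta_M-S$.

The shelling condition holds for two facets in the same group. If $\phi$ precedes $\phi'$ and their sets $I,I'$ differ, choose $i\in I'\setminus I$. The flat $\overline{I'-i}$ has rank below $r-1$, so it is not deleted. Replacing $y_i$ by $x_{\overline{I'-i}}$ in $\phi'$ gives an earlier facet containing $\phi\cap\phi'$, as required.

Finally list the facets $y_B$, for bases $B\subseteq W$, beginning with those that contain $g=\min E$. Let $b\in B$ and $H=\overline{B-b}$. If $H\notin\cS$, then $y_{B-b}\cup\{x_H\}$ is an earlier facet. If $H\in\cS$, then $g\in W\setminus H$ by \eqref{min-outside}. In that case either $b=g$, or $g\notin B$ and $B-b+g$ is an earlier basis. So all but at most one of the ridges of $y_B$ lie in earlier facets. Hence $y_B$ meets the union of the earlier facets in a nonempty union of ridges.

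\medskip\noindent
{\sf Proof of (ii).}
Suppose that every point meets $W$. Start from $\cI(M|_W)$, which is vertex decomposable of dimension $r-1$ by {\sf V3}. Add the surviving vertices $x_F$ in order of weakly decreasing rank, passing to the induced subcomplex at each step. When $x_F$ is added, its link is
\[
\cI(M|_{F\cap W})*\Lambda_F,
\]
where $\Lambda_F$ is the complex of chains of surviving proper flats strictly above $F$. For a basis $I\subseteq W$ of $F$, the complex $\Lambda_F$ is the link of $y_I\cup\{x_F\}$ in $\Delta_M-S$. So the displayed join is pure of dimension $r-2$ and vertex decomposable.

Let $y_I\cup x_C$ be a facet of this join, and let $G$ be the least member of $C\cup\{E\}$. The set $G\setminus F$ contains a point, hence some $e\in W$, and $y_{I+e}\cup x_C$ is a face. Thus $x_F$ is a shedding vertex. Repeated use of {\sf V1} gives the required shelling, since $x_\varnothing$, if it survives, is added last.
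\end{proof}

\begin{remark}
The restriction on ranks in the second half of (i) cannot simply be dropped. Delete $x_{\{1\}}$ from the complex of the Boolean matroid on $\{1,2,3\}$. The link of $y_1$ becomes the path $x_{\{1,2\}},y_2,y_3,x_{\{1,3\}}$. No shelling of this path ends with its middle edge, so the basis cannot be shelled last.
\end{remark}

\subsection{Unions of faces}
The next lemma is a quantitative form of the familiar fact that a matroid with long lines is not a union of few proper flats.

\begin{lemma}\label{count-lemma}
Let the flat $G$ cover the flat $X$. For a flat $Z\subseteq G$, let $a(Z)$ count the points of $Z$ not contained in $X$. Then
\[
a(G)\ge q^{\,r(G)-r(Z)}\,a(Z).
\]
In particular, $a(G)\ge q^{\,r(X)}$.
\end{lemma}

\begin{proof}
We may assume that $Z\not\subseteq X$ and $Z\neq G$. Then $X\not\subseteq Z$, so we can choose $z\in X\setminus Z$. Join $z$ to each of the $a(Z)$ points of $Z$ outside $X$. The resulting lines are distinct, lie in $\overline{Z+z}$, and pairwise meet only in the point $\overline{\{z\}}$. Each has at least $q$ points outside $X$. Hence $a(\overline{Z+z})\ge q\,a(Z)$, and we iterate. For the last claim, take $Z$ to be a point outside $X$.
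\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem} and Corollary~\ref{connectivity-corollary}]
Let $S=\sigma_1\cup\cdots\cup\sigma_m$ be a union of $m\le\min(p,q)$ faces. We check that $S$ is sparse. Let $G$ cover $X\in\cS$, where without loss of generality $x_X\in\sigma_1$. For each $s$, let $Z_s$ be the largest flat of rank at most $r(X)$ occurring in $\sigma_s$, or $\varnothing$ if there is none. Then $Z_1=X$, and each member of $\cS$ of rank at most $r(X)$ lies in some $Z_s$.

By Lemma~\ref{count-lemma}, $a(Z_s\cap G)\le a(G)/q$ for $s=2,\ldots,m$. Since $m-1<q$, some point $A\subseteq G$ misses $X$ and all the $Z_s$. The independent set of $\sigma_1$ lies in $X$, so it misses $A$. The independent set of each other $\sigma_s$ contains at most one element of $A$. Since $m-1<p$, some element of $A$ lies in $W$. So $S$ is sparse, and Proposition~\ref{sparse-prop} applies.

For optimality, take a maximal chain of flats $\varnothing=F_0\subset F_1\subset\cdots\subset F_r=E$ and the facet $\phi=\{x_{F_0},\ldots,x_{F_{r-1}}\}$. The ridge $\phi-x_{F_0}$ is completed to a facet by $x_\varnothing$ and by the $y_e$ with $e\in F_1$. The ridge $\phi-x_{F_1}$ is completed by the points of $F_2$. So for a suitable chain, one of these ridges has exactly $k(M)$ completing vertices. Deleting them turns the ridge into a facet of dimension $r-2$. By the first part of the proof, no ridge has fewer completing vertices. The corollary follows.
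\end{proof}

\section{Proof of Theorem~\ref{budget-theorem}}\label{budget-section}

\noindent
{\sf Proof of (a).}
We show that any $S$ within budget is sparse. Let $G$ cover $X\in\cS$, and put $j=r(X)$, so that $m_j\ge1$. If $j=0$, then $\#G\ge p>n$ by \eqref{budget-zero}, and $G$ meets $W$.

Now let $j\ge1$. By Lemma~\ref{count-lemma}, a member of $\cS$ of rank $i$, where $1\le i\le j$, contains at most $a(G)q^{i-1-j}$ of the points of $G$ outside $X$. The flat $X$ itself contains none of them. The number of points contained in $Y$ is at most $n/p\le a(G)q^{-j}\,n/p$. Altogether these account for at most
\[
a(G)\,q^{-j}\Bigl(\frac np+\sum_{i=1}^jm_iq^{i-1}-q^{j-1}\Bigr)<a(G)
\]
points, by \eqref{budget}. Any remaining point of $G$ outside $X$ contains an element of $W$ of the kind required. \qed

\medskip\noindent
{\sf Proof of (b).}
In this matroid each point has $p$ elements, and each interval of length two in the lattice of flats has $q+1$ middle elements. Suppose that the condition for rank $j\ge0$ fails. Put $m_i'=m_i$ for $i<j$, and $m_j'=m_j-1\ge0$. The failure says that
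\begin{equation}\label{kraft}
n+\sum_{i=1}^jm_i'\,pq^{i-1}\ge pq^j .
\end{equation}

Fix a maximal chain of flats $\varnothing=J_0\subset\cdots\subset J_r=E$, and set $X=J_j$ and $G=J_{j+1}$. We build a tree with root $G$, in which each internal node is a flat $A$ of some rank $i+1$ with $A\cap X=J_i$.
\begin{itemize}
\item If $i\ge1$, the children of $A$ are the $q$ flats other than $J_i$ strictly between $J_{i-1}$ and $A$.
\item If $i=0$, the children of $A$ are its $p$ elements. These are the leaves.
\end{itemize}
A node of rank $i\geq 1$ has $pq^{i-1}$ leaves below it, and there are $pq^j$ leaves in all.

Cover the leaves from left to right, as in the converse to Kraft's inequality for prefix codes. Use $m_j'$ nodes of rank $j$, then $m'_{j-1}$ nodes of rank $j-1$, and so on down to rank $1$, and finally $n$ single leaves, stopping once all leaves are covered. Each block size divides the previous one, so \eqref{kraft} ensures success. Let $S_0$ consist of the vertices $x_A$ and $y_e$ for the chosen nodes and leaves. Then $S=S_0\cup\{x_X\}$ is within budget.

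For an internal node $A$, let $C(A)$ consist of the flats on the path from $A$ to the root together with $J_{j+2},\ldots,J_r$, with $E$ omitted. Attach a facet of $\Delta_M$ to each node:
\[
\phi(A)=\{x_{J_0},\ldots,x_{J_i}\}\cup x_{C(A)}\ \text{ if }r(A)=i+1,
\qquad
\phi(e)=\{y_e\}\cup x_{C(A)}\ \text{ for a leaf $e$ with parent }A.
\]
The ridge $\phi(A)-x_{J_i}$ lies in $\phi(A)$, in the facets attached to the children of $A$, and in no others. So an $(r-1)$-cycle whose support contains $\phi(G)$ also has some $\phi(e)$ in its support. Every $\phi(e)$ meets $S_0$. Hence
\begin{equation}\label{no-cycle}
\text{no $(r-1)$-cycle of $\Delta_M-S_0$ has $\phi(G)$ in its support.}
\end{equation}

Choose a basis $B$ such that each $J_i$ is spanned by a subset of $B$. The vertices indexed by elements of $B$, and by proper flats spanned by subsets of $B$, induce a copy of the augmented Bergman complex of a Boolean matroid. This is an $(r-1)$-sphere, the boundary of a stellohedron \cite[\S1]{BKR}, and it contains $\phi(G)$. The link of $x_X$ in this sphere carries an $(r-2)$-cycle $\zeta$ with coefficient $\pm1$ on $\phi(G)-x_X$.

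No vertex of $S_0$ is adjacent to $x_X$, because the chosen flats have rank at most $j$ and are not contained in $X$, while the leaves lie outside $X$. So $\zeta$ is a cycle of $\Delta_M-S$. If $\zeta=\partial\eta$ in that complex, then $x_X*\zeta-\eta$ would be a cycle violating \eqref{no-cycle}. Thus $\zeta$ is nonzero in $\tilde H_{r-2}(\Delta_M-S)$, over every field. \qed

\section{Other building sets}\label{nested-section}

\begin{proof}[Proof of Theorem~\ref{nested-theorem}]
Let $S=C_1\cup\cdots\cup C_m$ be a union of $m<c(\cG)$ chains. Let $h(e)$ be the least rank of a member of $S$ containing $e$, or $\infty$ if there is none. Order $E$ with $h$ weakly decreasing. By Theorem~\ref{greedy-theorem}, it suffices to show that no vertex $X=\gamma(\sigma,P)$ belongs to $S$.

Suppose that $X\in C_1$. Write $D=D_\sigma(P)$, $u=\min(P\setminus D)$ and $A=\overline{D+u}$, so that $u\in X\subseteq A\subsetneq P$. For $s\ge2$, let $Z_s$ be the largest member of $C_s$ of rank at most $r(X)$, or $\varnothing$ if there is none. The $m$ flats $A,Z_2\cap P,\ldots,Z_m\cap P$ are strictly smaller than $P$, so some $e\in P$ lies in none of them. Then $h(e)>r(X)\ge h(u)$, so $e<u$. But $e\in P\setminus D$, contradicting the choice of $u$.
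\end{proof}

\begin{example}
If $\cG$ consists of all nonempty flats, then $\cN=\Berg{M}$. Lemma~\ref{count-lemma} shows that no flat is a union of $q$ smaller flats: enlarge one of them to a flat of corank one in it, and count the points outside. So $c(\cG)=q+1$. Thus $\Berg{M}$ stays vertex decomposable, of the same dimension, after any $q$ chains are deleted. Some ridge lies in only $q+1$ facets, so this is optimal.
\end{example}

\begin{example}
For the graphic matroid of a complete graph, the edge sets of cliques form a building set whose nested set complex is the \emph{complex of trees} \cite{Feichtner}. A graph and its complement cannot both be disconnected, so a clique is not a union of two smaller flats. Hence $c(\cG)=3$, and any two vertices or chains may be deleted. This is optimal, since each ridge lies in three facets.
\end{example}

\begin{remark}
Suppose that each ridge of $\cN$ lies in at least $k$ facets. Is $\cN-S$ vertex decomposable, of full dimension, whenever $\#S<k$? We have shown that it is for augmented Bergman complexes, for the two examples above, and for every building set when $k=2$. We have not settled the general case, and Theorem~\ref{nested-theorem} cannot do so. For example, let $M$ have rank $3$ and consist of two disjoint lines with $k\ge3$ points each. Let $\cG$ consist of the points, these two lines and $E$. Then $c(\cG)=2$, whereas $\cN$ is the $k$-connected graph obtained from $K_{k+1,k+1}$ by removing an edge.
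\end{remark}

\section{Augmented Bergman complexes for other closures}\label{closure-section}

Let $f$ be a closure operator on $E$ with $f(\varnothing)\neq E$. As in \cite[\S6]{BKR}, call $I$ \emph{independent} if $f(I-i)\subsetneq f(I)$ for all $i\in I$. Define $\Delta_f$ and $\Berg{f}$ as for matroids, with closed sets in place of flats and $f(\varnothing)$ in place of the empty flat. These complexes need not be pure. Jeffs \cite{Jeffs} proved that $\Delta_f$ is shellable if and only if $\Berg{f}$ is. The same holds for vertex decomposability, even after deleting vertices $y_e$.

\begin{theorem}
For any $Y\subseteq E$, the complex $\Delta_f-\{y_e:e\in Y\}$ is vertex decomposable if and only if $\Berg{f}$ is.
\end{theorem}

\begin{proof}
The link of $x_{f(\varnothing)}$ is $\Berg{f}$, so one direction follows from {\sf V2}. Conversely, let $\Berg{f}$ be vertex decomposable. For an independent set $I$ and a set $W\subseteq E\setminus I$, let $\Gamma(I,W)$ be obtained from the link of $y_I$ in $\Delta_f$ by deleting the $y_e$ with $e\notin W$. We show by induction on $\#W$ that $\Gamma(I,W)$ is vertex decomposable. The theorem is the case $I=\varnothing$ and $W=E\setminus Y$.

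Suppose that $\Gamma(I,W)$ has no vertex $y_e$. If $f(I)=E$, it equals $\{\varnothing\}$. Otherwise it is a cone over the complex of chains of closed sets strictly between $f(I)$ and $E$. That complex is a link in $\Berg{f}$, so {\sf V2} applies.

Suppose instead that $y_e$ is a vertex. Its link $\Gamma(I+e,W-e)$ and its deletion $\Gamma(I,W-e)$ are vertex decomposable by induction. Let $y_{I'}\cup x_C$ be a face of the link, and put $F=f(I\cup I')$. Since $(I\cup I')+e$ is independent, $F$ is properly contained in $f((I\cup I')+e)$, and hence in $E$ and in every member of $C$. So $x_F$ can be added to this face within the deletion. Therefore $y_e$ is a shedding vertex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} C. A. Athanasiadis and L. Ferroni, \emph{A convex ear decomposition of the augmented Bergman complex of a matroid}, arXiv:2410.08812.

\bibitem{BDNPP} S. Backman, G. Dorpalen-Barry, A. Nathanson, E. Partida and N. Prime, \emph{Line shellings of geometric lattices}, arXiv:2601.05119.

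\bibitem{Baclawski} K. Baclawski, \emph{Cohen--Macaulay connectivity and geometric lattices}, European J. Combin. \textbf{3} (1982), 293--305.

\bibitem{Bjorner} A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BW} A. Bj\"orner and M. L. Wachs, \emph{Shellable nonpure complexes and posets. II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

\bibitem{BHMPW} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot and B. Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022).

\bibitem{BKR} E. Bullock, A. Kelley, V. Reiner, K. Ren, G. Shemy, D. Shen, B. Sun, A. Tao and Z. J. Zhang, \emph{Topology of augmented Bergman complexes}, arXiv:2108.13394.

\bibitem{CFL} B. Coron, L. Ferroni and S. Li, \emph{Structural properties of nested set complexes}, arXiv:2601.05188.

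\bibitem{EHL} C. Eur, J. Huh and M. Larson, \emph{Stellahedral geometry of matroids}, Forum Math. Pi \textbf{11} (2023).

\bibitem{Feichtner} E. M. Feichtner, \emph{Complexes of trees and nested set complexes}, Pacific J. Math. \textbf{227} (2006), 271--286.

\bibitem{FK} E. M. Feichtner and D. N. Kozlov, \emph{Incidence combinatorics of resolutions}, Selecta Math. (N.S.) \textbf{10} (2004), 37--60.

\bibitem{Jeffs} R. A. Jeffs, \emph{Decompositions of augmented Bergman complexes}, Electron. J. Combin. \textbf{30} (2023).

\bibitem{Oxley} J. Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{PB} J. S. Provan and L. J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

\bibitem{WW} M. L. Wachs and J. W. Walker, \emph{On geometric semilattices}, Order \textbf{2} (1986), 367--385.

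\bibitem{Woodroofe} R. Woodroofe, \emph{Chordal and sequentially Cohen--Macaulay clutters}, Electron. J. Combin. \textbf{18} (2011), Paper 208.

\end{thebibliography}

\end{document}
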